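\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\hyp}[3]{{}_2F_1\!\left(\genfrac{}{}{0pt}{}{#1}{#2};#3\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Hankel Pfaffians for the Motzkin Triangle\\ and for Ternary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Motzkin and Narayana Pfaffians of Ishikawa and Koutschan
to every column of the weighted Motzkin triangle. This settles both
parts of their conjecture for all columns: the conjectured zeros and
absolute values are correct, but a sign has to be inserted. We then
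prove the conjecture of Ishikawa, Tagawa, and Zeng on the Hankel
Pfaffian of the ternary tree numbers, together with eight companion
evaluations. For the latter results, a differential operator turns the
generating function of the cofactor sums into a Gau\ss\ hypergeometric
function. None of the proofs requires a computer.
\end{abstract}

\noindent\textbf{Keywords:} Pfaffian, Motzkin triangle, ternary tree,
skew-orthogonal polynomial, hypergeometric function

\section{Introduction}

Hankel Pfaffians are the skew-symmetric counterparts of Hankel
determinants, and far fewer of them are known in closed form. For a
sequence $\mu=(\mu_m)_{m\ge0}$ we write
\[
  P_n(\mu)=\Pf\big((j-i)\mu_{i+j-3}\big)_{1\le i,j\le 2n},\qquad P_0(\mu)=1,
\]
where the diagonal entries are zero. Thus $P_1=\mu_0$ and
$P_2=\mu_0\mu_4-4\mu_1\mu_3+3\mu_2^2$.

In~\cite{IK}, Ishikawa and Koutschan adapted Zeilberger's holonomic
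ansatz to Pfaffians. They proved that
\begin{equation}\label{eq.IK}
  P_n(\mu)=\prod_{i=0}^{n-1}(4i+1)
\end{equation}
for the Motzkin numbers, as well as similar formulas for the Delannoy
numbers and the Narayana polynomials. All three had been conjectured by
Ishikawa, Tagawa, and Zeng~\cite{ITZ}. The Motzkin numbers form the
first column of the Motzkin triangle, and \cite[Conjecture~9]{IK}
predicts the Pfaffians of the $k$-th column and of the sums of two of
its consecutive entries. The method of~\cite{IK} divides by~$P_n$, so
it does not apply for $k\ge2$, where zeros occur periodically.

Ishikawa and Zeng~\cite{IZ} later derived the evaluations of~\cite{IK}
from the integrals of Selberg and Aomoto and extended them to
hyperpfaffians. Shen, Li, and Yu~\cite{SLY} treated Pfaffians of this
kind with classical skew-orthogonal polynomials. These approaches use
moments of classical weights, whereas the weight that belongs to the
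$k$-th column changes sign $k-1$ times. For the Hankel
\emph{determinants} of such columns, see Cigler and
Krattenthaler~\cite{CK} and the recent work of Chern and Shi~\cite{CS}.

A second problem outside the classical setting is
\cite[Conjecture~6.3]{ITZ}. It states that the numbers
$a_m=\frac1{2m+1}\binom{3m}m$ of ternary trees satisfy
\begin{equation}\label{eq.ITZ}
  \Pf\big((j-i)a_{i+j-1}\big)_{1\le i,j\le 2n}
  =\frac1{2^n}\prod_{i=0}^{n-1}
   \frac{(3i+2)\,(12i+6)!\,(4i+1)!}{(8i+2)!\,(8i+5)!}.
\end{equation}
The Hankel determinants of these numbers were evaluated by
Tamm~\cite{Tamm}, and Gessel and Xin~\cite{GX} placed them in a family
of five sequences. The paper~\cite{IZ} ends with product conjectures for
the Pfaffians of the Gessel--Xin sequences, and its revision of October
2026 lists~\eqref{eq.ITZ} as open.

In the present paper we solve both problems.
Section~\ref{sec.pf} recalls the cofactor expansion in the language of
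polynomials. In Section~\ref{sec.Motz} we evaluate three Pfaffians for
each column of the Motzkin triangle, with arbitrary step weights
(Theorem~\ref{thm.Motz}). This contains the Motzkin and Narayana
theorems of~\cite{IK}, and it proves their conjecture after a necessary
correction of the sign. In Section~\ref{sec.tern} we prove
\eqref{eq.ITZ} and six related formulas (Theorem~\ref{thm.tern}), which
cover four of the five Gessel--Xin sequences. Section~\ref{sec.appl}
gives two more evaluations and discusses the fifth sequence, whose
Pfaffians we do not evaluate.

\section{Pfaffians}\label{sec.pf}

Recall that the Pfaffian of a skew-symmetric matrix $A$ is the sum, over
all perfect matchings of the index set, of the products of the entries
$A_{i,j}$ with $i<j$ matched. The sign of a matching is $-1$ to the
number of its crossings. We have $\Pf(UAU^{\mathrm T})=\det U\,\Pf A$.
If $A$ has odd order and $A(i)$ arises from it by deleting row and
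column~$i$, then the cofactor expansion shows that the vector
$\big((-1)^i\Pf A(i)\big)_i$ lies in the kernel of~$A$.

Given a sequence $\mu$ in a field of characteristic zero, define a
linear functional and a skew-symmetric form on polynomials by
\[
  L(x^m)=\mu_m,\qquad \langle f,g\rangle=L(fg'-f'g).
\]
Then $\langle x^i,x^j\rangle=(j-i)\mu_{i+j-1}$. The following facts are
standard.

\begin{proposition}\label{prop.basic}
\begin{enumerate}
\item[(i)] If $f_i$ is monic of degree $i$ for every $i$, then
$P_n(\mu)=\Pf\big(\langle f_i,f_j\rangle\big)_{0\le i,j<2n}$.
\item[(ii)] If $P_n(\mu)\ne0$, then there is a unique monic polynomial
$Q_n$ of degree $2n$ with $\langle Q_n,x^j\rangle=0$ for $0\le j\le 2n$.
It satisfies
\[
  \langle Q_n,x^{2n+1}\rangle=\frac{P_{n+1}(\mu)}{P_n(\mu)},\qquad
  Q_n(0)=\frac{P_n\big((\mu_{m+2})_{m\ge0}\big)}{P_n(\mu)}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
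Part~(i) is a unitriangular change of basis. In~(ii), the matrix
$A=(\langle x^i,x^j\rangle)_{0\le i,j\le2n}$ has rank~$2n$, so the
coefficients of $Q_n$ are $(-1)^i\Pf A(i)/\Pf A(2n)$. The case $i=0$
gives the second formula. For the first one, apply~(i) to
$1,x,\dots,x^{2n-1},Q_n,x^{2n+1}$ and expand along the row of~$Q_n$.
\end{proof}

The coefficients of $Q_n$ are the normalized cofactors
of~\cite[Section~2]{IK}. In random matrix theory $Q_n$ is called a
skew-orthogonal polynomial, see~\cite{AFNM}.

\section{The Motzkin Triangle Pfaffians}\label{sec.Motz}

Consider paths from $(0,0)$ to $(m,h)$ that stay weakly above the
horizontal axis and have steps $(1,1)$, $(1,0)$, $(1,-1)$ of weights
$1$, $s$, $w^2$, respectively. Let $M_{m,h}$ be their total weight. For
a fixed integer $k\ge1$ put
\begin{align*}
  \mu^{(0)}_m&=M_{m,k-1},\\
  \mu^{(1)}_m&=M_{m+1,k-1}+(2w-s)M_{m,k-1},\\
  \mu^{(2)}_m&=M_{m+2,k-1}-2sM_{m+1,k-1}+(s^2-4w^2)M_{m,k-1}.
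\end{align*}

\begin{theorem}\label{thm.Motz}
Let $k\ge1$ and $\eps\in\{0,1,2\}$. Put $\eta=1$ if $\eps\le1$ and
$\eta=-1$ if $\eps=2$. Write $n=\ell k+r$ with $\ell\ge0$ and
$0\le r<k$. If $r=0$ or $2r=k+1-\eps$, then
\begin{equation}\label{eq.Motz}
  P_n\big(\mu^{(\eps)}\big)
  =(-1)^{\ell\binom k2}\,\eta^{\ell k}\,w^{n(2n-1+\eps-k)}\,(2r-1)!!
   \prod_{i=0}^{\ell-1}\prod_{j=0}^{k-1}(4ki+4r+2j+k+\eps),
\end{equation}
where $(-1)!!=1$. For all other $r$ the Pfaffian vanishes.
\end{theorem}

The polynomial $M_{m,h}$ is homogeneous of degree $m-h$ in $s$ and~$w$.
Hence $P_n(\mu^{(\eps)})$ is homogeneous of degree $n(2n-1+\eps-k)$, and
it suffices to prove the theorem for $w=1$ and arbitrary~$s$. This is
done in Sections~\ref{sec.basis} and~\ref{sec.match}.

\subsection{A Sparse Matrix}\label{sec.basis}

Put $x=z+s+z^{-1}$ and $\vartheta=z\,\frac{d}{dz}$, so that
$\vartheta x=z-z^{-1}$. The reflection principle gives
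\begin{equation}\label{eq.refl}
  M_{m,h}=[z^{h+1}]\;x^m\,\vartheta x .
\end{equation}
Indeed, both sides satisfy $M_{m+1,h}=M_{m,h-1}+sM_{m,h}+M_{m,h+1}$ for
$h\ge0$, vanish for $h=-1$, and agree for $m=0$. Let
\[
  \chi_i=z^{i+\eps/2}+\eta\,z^{-i-\eps/2}\qquad(i\ge0),
\]
except that $\chi_0=1$ if $\eps=0$. For $\eps=0,1,2$, the square
$\chi_0^2$ equals $1$, $x-s+2$, $(x-s)^2-4$, respectively. By
\eqref{eq.refl}, the functional of $\mu^{(\eps)}$ is therefore
$L(f)=[z^k]\,\chi_0^2f(x)\,\vartheta x$.

The quotient $\chi_i/\chi_0$ is a Laurent polynomial with leading term
$z^i$ that is invariant under $z\mapsto z^{-1}$. So it equals $f_i(x)$
for a monic polynomial $f_i$ of degree~$i$, a rescaled and shifted
Chebyshev polynomial. By the chain rule,
\[
  B_{i,j}:=\langle f_i,f_j\rangle
  =[z^k]\,(\chi_i\,\vartheta\chi_j-\chi_j\,\vartheta\chi_i).
\]
Let $i<j$. The expression in parentheses equals
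\[
  (j-i)\big(z^{i+j+\eps}-z^{-i-j-\eps}\big)
  +\eta\,(i+j+\eps)\big(z^{j-i}-z^{i-j}\big),
\]
except for $i=\eps=0$, where it equals $j(z^j-z^{-j})$. In every case we
obtain
\begin{equation}\label{eq.B}
  B_{i,j}=\begin{cases}
    \eta\,(i+j+\eps)&\text{if $j\ge k$ and $j-i=k$,}\\
    j-i&\text{if $j<k$ and $i+j=k-\eps$,}\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}
By Proposition~\ref{prop.basic}(i) we have
$P_n=\Pf(B_{i,j})_{0\le i,j<2n}$.

\subsection{The Perfect Matchings}\label{sec.match}

Consider a perfect matching of $\{0,\dots,2n-1\}$ with nonzero weight.
By~\eqref{eq.B}, an index $j\ge k$ can only be matched with $j-k$ or
$j+k$. Hence every $j\ge\max(k,2n-k)$ is matched with $j-k$.

If $n\ge k$, then this pairs the last $k$ indices with the preceding
$k$ indices. These pairs cross each other and cross no other pair, so
\begin{equation}\label{eq.step}
  P_n=(-1)^{\binom k2}\,\eta^k\,P_{n-k}
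      \prod_{j=0}^{k-1}\big(4(n-k)+2j+k+\eps\big).
\end{equation}

If $0<n<k$, then every $j\ge k$ is matched with $j-k$. The remaining
indices form the interval $\{0,\dots,2n-1\}$ if $2n\le k$, and the
interval $\{2n-k,\dots,k-1\}$ otherwise. In both cases the interval is
nonempty and has midpoint $n-\frac12$. By~\eqref{eq.B} it must be split
into pairs with sum $k-\eps$. Thus $P_n=0$ unless $2n-1=k-\eps$. If this
equality holds, then exactly one matching contributes, namely the one
with the pairs $\{i,2n-1-i\}$. For $\eps=0$ it includes the pair
$\{0,k\}$ of weight~$k$. There are no crossings, and the weights are
$1,3,\dots,2n-1$. Hence $P_n=(2n-1)!!$.

These initial values, $P_0=1$, and~\eqref{eq.step} prove
Theorem~\ref{thm.Motz}.\qed

\subsection{Special Cases}

For $k=1$ and $\eps=0$, formula~\eqref{eq.Motz} reads
$P_n=w^{2n(n-1)}\prod_{i<n}(4i+1)$. At $s=w=1$ this is~\eqref{eq.IK}. At
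$s=1+y$ and $w^2=y$, the product $yM_{m,0}$ is the Narayana polynomial
$N_{m+1}(y)$, and we recover \cite[Theorem~4]{IK}.

The two Pfaffians of \cite[Conjecture~9]{IK} are $P_n(\mu^{(0)})$ and
$P_n(\mu^{(1)})$ at $s=w=1$. In our notation, the conjectured value is
\begin{align}
  &\prod_{i=0}^{\ell-1}\prod_{j=0}^{k-1}(4ki+2j+k+\eps)
  &&\text{if $r=0$,}\notag\\
  &\prod_{j=1}^{\lfloor k/2\rfloor}\frac1{2j-k-\eps}\;
   \prod_{i=0}^{\ell}\prod_{j=1}^{k}(4ki+2j-k-\eps)
  &&\text{if $2r=k+1-\eps$,}\label{eq.conj}
\end{align}
and zero otherwise.

\begin{corollary}
For all $n,k\ge1$, each of the two Pfaffians in
\cite[Conjecture~9]{IK} equals its conjectured value multiplied by
$(-1)^{\lfloor n/k\rfloor\binom k2}$. In particular, the conjecture
holds as stated for all $n$ if and only if $k\equiv0,1\pmod4$.
\end{corollary}
\begin{proof}
Only~\eqref{eq.conj} has to be rewritten. Its factors with $i=0$,
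together with the first product, give $(k-\eps)!!=(2r-1)!!$. The other
factors are those of~\eqref{eq.Motz}, because
$4k(i+1)+2(j+1)-k-\eps=4ki+4r+2j+k+\eps$.
\end{proof}

For example, the column $k=2$ begins with $0,1,2,5,12$. Hence
$P_2=0-20+12=-8$, while the conjectured value is~$8$.

\section{Ternary Tree Pfaffians}\label{sec.tern}

Let $g$ be the power series with $g=1+tg^3$. By Lagrange inversion,
$g=\sum a_mt^m$ and $g^2=\sum b_mt^m$, where
\[
  a_m=\frac1{2m+1}\binom{3m}m,\qquad b_m=\frac1{m+1}\binom{3m+1}m.
\]
Following~\cite{GX}, we put
\[
  c_m=a_m+b_m=\frac{2\,(3m)!}{(m+1)!\,(2m)!},\qquad
  d_m=3a_m-b_m=\frac{2\,(3m)!}{(m+1)!\,(2m+1)!}.
\]
For $m\ge1$, the number $d_m$ counts two-stack-sortable permutations. We
also use the abbreviations
\[
  \mu^*_m=27\mu_m-4\mu_{m+1},\qquad T_l=\frac{l!\,(3l)!}{(2l)!\,(2l+1)!}.
\]

\begin{theorem}\label{thm.tern}
For each of the following sequences $\mu$ and all $n\ge0$ we have
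$P_n(\mu)=\rho_0\rho_1\cdots\rho_{n-1}$.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|l|rr}
 &\mu_m&\rho_n&P_1&P_2\\\hline
\mathrm A&a_{m+2}&(3n+2)(8n+3)\,T_{4n+2}&3&255\\
\mathrm B&b_{m+1}&
 \dfrac{4(2n+1)(4n+1)(6n+5)(12n+7)}{(8n+7)(12n+5)}\,T_{4n+2}&2&152\\
\mathrm C&c_{m+2}&
 \dfrac{4(2n+1)(4n+5)(6n+7)}{8n+11}\,T_{4n+4}&10&2484\\
\mathrm D&d_{m+2}&
 \dfrac{6(2n+1)(3n+2)(4n+3)(6n+5)(6n+7)}{(8n+5)(8n+7)(8n+9)}\,T_{4n+2}&2&84\\
\mathrm A^*&a^*_{m+2}&(8n+5)(12n+11)\,T_{4n+3}&33&22287\\
\mathrm B^*&b^*_{m+1}&
 \dfrac{4(2n+1)(4n+3)(6n+5)(12n+13)}{(3n+2)(8n+9)}\,T_{4n+3}&26&15960\\
\mathrm C^*&c^*_{m+2}&
 \dfrac{8(2n+3)(4n+3)(12n+17)}{8n+13}\,T_{4n+5}&102&200100
\end{array}
\]
\end{theorem}

Case~A is~\eqref{eq.ITZ}, since
$(8n+3)\,T_{4n+2}=\frac{(12n+6)!\,(4n+1)!}{2\,(8n+2)!\,(8n+5)!}$.
That the sequences $b$, $c$, $d$ also have Pfaffians of product form was
conjectured by Ishikawa and Zeng~\cite{IZ}.

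The proof occupies Sections~\ref{sec.Riemann}--\ref{sec.quot} and treats
the seven cases together. We never determine the polynomial~$Q_n$.
Instead we show that the algebraic function
$\sum_j\langle Q_n,x^j\rangle t^j$ is mapped by a first-order
differential operator to a function that can be recognized from its
singularities. Recognizing a remainder in this way is a classical idea
in Pad\'e approximation. It goes back to Riemann and was developed by
Chudnovsky~\cite{Chud}.

\subsection{Riemann's Lemma}\label{sec.Riemann}

Put $\sigma=1-\frac{27}4t$ and $X=\C\setminus\{0,\frac4{27}\}$. At the
points $t=0$, $\frac4{27}$, $\infty$, we denote by $[\alpha]$ the space
\[
  t^\alpha\,\C\{t\},\qquad \sigma^\alpha\,\C\{\sigma\},\qquad
  t^\alpha\,\C\{1/t\},
\]
respectively, where the braces indicate convergent power series.

Let $\mathcal F$ be a vector space of analytic functions on
$(0,\frac4{27})$ that can be continued along all paths in~$X$, and
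assume that continuation along closed paths maps $\mathcal F$ to itself.
We say that $\mathcal F$ has \emph{type} $(p,p';q,q';\lambda,\lambda')$
if its elements lie in
\[
  [p]+[p']\ \text{ at }0,\qquad [q]+[q']\ \text{ at }\tfrac4{27},\qquad
  [-\lambda]+[-\lambda']\ \text{ at }\infty.
\]
Here we require that $p,q\in\Z$, that $p',q'\in\frac12+\Z$, and that
$\lambda,\lambda'$ are congruent to $\frac13,\frac23$ modulo~$\Z$ in some
order. Note that a type only gives bounds for the local exponents. The
next lemma is a case of Riemann's characterization of the
hypergeometric function.

\begin{lemma}\label{lem.Riemann}
Suppose that $1\le\dim\mathcal F\le2$ and that $\mathcal F$ has a type
$(p,p';q,q';\lambda,\lambda')$ whose entries sum to~$1$. Then
$\dim\mathcal F=2$, and the Wronskian of a basis is a nonzero constant
multiple of $t^{p+p'-1}\sigma^{q+q'-1}$. Every element of $\mathcal F$
that lies in $[p']$ at~$0$ is a constant multiple of
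\[
  t^{p'}\sigma^{q'}\,
  \hyp{p'+q'+\lambda,\;p'+q'+\lambda'}{1+p'-p}{\frac{27}4t}.
\]
\end{lemma}
\begin{proof}
The monodromies at $0$ and $\frac4{27}$ square to the identity. Their
product is inverse to the monodromy at~$\infty$, so its eigenvalues are
primitive cube roots of unity. Hence neither of the two is scalar. It
follows that $\dim\mathcal F=2$, that both have determinant~$-1$, and
that the monodromy at $\infty$ has determinant~$1$. So at each of the
three points there are two distinct eigenvalues, and $\mathcal F$ has a
basis with one element in each of the two prescribed spaces.

The Wronskian divided by $t^{p+p'-1}\sigma^{q+q'-1}$ is therefore an
entire function. It is bounded because the entries of the type sum
to~$1$, so it is a nonzero constant. Consequently all six exponents are
attained, and the second-order differential equation with solution
space $\mathcal F$ has no singularity in~$X$. An equation of order two
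with only three singular points, all regular, is determined by its
exponents. After dividing the solutions by $t^{p'}\sigma^{q'}$, it is
the hypergeometric equation with the stated parameters
\cite[Section~2.3]{AAR}.
\end{proof}

\subsection{The Three Branches}

For $0<t<\frac4{27}$ let $u_1>u_2>u_3$ be the roots of $u^2(1-u)=t$. They
satisfy $\sum u_i=\sum u_i^2=1$, and near $t=0$ we have
\begin{equation}\label{eq.u}
  u_1=1/g=1-t+O(t^2),\qquad u_{2,3}=\pm t^{1/2}+\tfrac12t+O(t^{3/2}).
\end{equation}
A loop around $0$ exchanges $u_2$ and~$u_3$. A loop around $\frac4{27}$
exchanges $u_1$ and~$u_2$, which meet there at $u=\frac23$. A loop around
$\infty$ permutes the roots cyclically.

Let $V_i=v(t,u_i)$, where $v$ is given in the following table. We put
$\delta=\min(p,p')$.
\begin{equation}\label{eq.table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|rr|rr|c|r|r}
 &v&p&p'&q&q'&\nu&\delta&\kappa\\\hline
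\mathrm A&u-u^2&1&\frac12&0&\frac12&\frac13&\frac12&-\frac12\\
\mathrm B&t(\frac13-u)&1&\frac32&0&\frac12&\frac23&1&-\frac12\\
\mathrm C&\frac13-u^2&0&\frac32&0&\frac12&\frac13&0&-\frac12\\
\mathrm D&1-3(u-\frac23)^2&0&\frac12&0&\frac32&\frac13&0&\frac18\\
\mathrm A^*&(27-4/t)\,v_{\mathrm A}&0&-\frac12&1&\frac32&\frac13&-\frac12&2\\
\mathrm B^*&(27-4/t)\,v_{\mathrm B}&0&\frac12&1&\frac32&\frac23&0&2\\
\mathrm C^*&(27-4/t)\,v_{\mathrm C}&-1&\frac12&1&\frac32&\frac13&-1&2
\end{array}
\end{equation}
In every case $V_1+V_2+V_3=0$. Since $tg=u_1-u_1^2$ and $tg^2=1-u_1$, we
also have
\begin{equation}\label{eq.coef}
  [t^{m+3}]\,V_1=\mu_m\qquad(m\ge0).
\end{equation}

The span of the $V_i$ has type $(p,p';q,q';-2\nu,-\nu)$. At $0$ this is
read off from~\eqref{eq.u}. At $\frac4{27}$ it holds because
$u_1-\frac23$ and $u_2-\frac23$ are power series in $\sigma^{1/2}$ without
constant term, $u_3$ is analytic, and $27-4/t=-4\sigma/t$. At $\infty$,
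each $V_i$ is a Laurent series in $t^{-1/3}$ of size $O(t^{2\nu})$. It
contains no integer powers of~$t$, since these would be the same in all
three branches and the branches sum to zero.

Each row of~\eqref{eq.table} satisfies the two relations
\begin{equation}\label{eq.rel}
  p+p'+q+q'=3\nu+1,\qquad 2\delta+p'+2q+q'=6\nu.
\end{equation}
Now put
\[
  h_1=V_2-V_3,\quad h_2=V_3-V_1,\quad h_3=V_1-V_2,\qquad
  W=\sum_{i=1}^3h_iV_i'=3(V_1'V_2-V_1V_2').
\]
By Lemma~\ref{lem.Riemann} and the first relation in~\eqref{eq.rel},
\begin{equation}\label{eq.W}
  W=\text{const}\cdot t^{p+p'-1}\sigma^{q+q'-1}\ne0 .
\end{equation}
By~\eqref{eq.u}, the leading terms of $(h_1,h_2,h_3)$ at $0$ in the cases
A, B, C, D are
\[
  (2t^{1/2},-t^{1/2},-t^{1/2}),\quad(-2t^{3/2},t,-t),\quad
  (-2t^{3/2},1,-1),\quad(8t^{1/2},-1,1).
\]
In the starred cases they are multiplied by $-4/t$. Thus $h_1$ has exact
order~$p'$, and $h_2,h_3$ have exact order~$\delta$. Moreover
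$h_1\in[p']$, since $h_1$ changes sign around~$0$, and
\begin{equation}\label{eq.kappa}
  -h_2h_3/h_1\sim\kappa\,t^{2\delta-p'}\qquad(t\to0).
\end{equation}

\subsection{The Auxiliary Function}

We argue by induction on $n$. Assume that $P_n(\mu)\ne0$ and let
$r_n=P_{n+1}(\mu)/P_n(\mu)$. We have to show that $r_n=\rho_n$. With
$Q_n$ as in Proposition~\ref{prop.basic}, put
\[
  \phi(t)=t^{-1}Q_n(1/t),\qquad E_i=V_i'\phi+2V_i\phi'-R\qquad(i=1,2,3),
\]
where $R\in t^{-1}\C[t^{-1}]$ is the principal part of
$V_1'\phi+2V_1\phi'$ at~$0$.

A term $t^{-i-1}$ of $\phi$ and a term $t^{i+j+2}$ of $V_1$ contribute
$(j-i)t^j$ to $V_1'\phi+2V_1\phi'$. Hence~\eqref{eq.coef} and
Proposition~\ref{prop.basic} give
\begin{equation}\label{eq.E1}
  E_1=\sum_{j\ge0}\langle Q_n,x^j\rangle\,t^j=r_nt^{2n+1}+O(t^{2n+2}).
\end{equation}
We define the bilinear expression
\[
  \mathcal D(h,E)=hE'+\frac32h'E-\frac{W'}WhE
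  \qquad\text{and put}\qquad G_i=\mathcal D(h_i,E_i).
\]

\begin{lemma}\label{lem.trace}
We have $G_1+G_2+G_3=0$.
\end{lemma}
\begin{proof}
The definition of the $h_i$ gives
$\sum h_i=\sum h_iV_i=\sum h_i'V_i'=0$. By differentiating the first two
sums we get $\sum h_i'=0$ and $\sum h_i'V_i=-W$. Therefore
\[
  \sum h_iE_i=W\phi,\qquad \sum h_i'E_i=-2W\phi',\qquad
  \sum h_iE_i'=(W\phi)'+2W\phi'.
\]
It follows that $\sum G_i=(W'\phi+3W\phi')-3W\phi'-W'\phi=0$.
\end{proof}

By~\eqref{eq.W}, the function $W'/W$ is rational and has no pole
in~$X$. So the $G_i$ can be continued along all paths in~$X$. A closed
path that sends each $u_i$ to $u_{\pi(i)}$ sends $E_i$ to $E_{\pi(i)}$
and $h_i$ to $\sgn(\pi)\,h_{\pi(i)}$. It thus acts by
\begin{equation}\label{eq.mono}
  G_i\longmapsto\sgn(\pi)\,G_{\pi(i)}.
\end{equation}
Hence the span $\mathcal G$ of the $G_i$ is stable under continuation,
and $\dim\mathcal G\le2$ by Lemma~\ref{lem.trace}.

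\subsection{Local Exponents}\label{sec.local}

\begin{lemma}\label{lem.type}
The space $\mathcal G$ is nonzero and has type
\[
  (2\delta-2n-3,\;2n+p';\;\;2q-1,\;q'-1;\;\;3-4\nu,\;3-2\nu).
\]
\end{lemma}
\begin{proof}
At each of the three points let $\omega$ be the leading exponent
of~$W$. By~\eqref{eq.W} and~\eqref{eq.rel} it equals $p+p'-1$, $q+q'-1$,
and $3\nu-1$, respectively. If $h\in[\alpha]$ and $E\in[\beta]$, then
$\mathcal D(h,E)\in[\alpha+\beta-1]$, and the coefficient of the term
with exponent $\alpha+\beta-1$ contains the factor
\begin{equation}\label{eq.factor}
  \beta+\tfrac32\alpha-\omega .
\end{equation}
If this factor vanishes, we say that the pair $(\alpha,\beta)$
\emph{cancels}.

\smallskip\noindent\emph{The point $0$.}
By~\eqref{eq.E1} we have $G_1\in[2n+p']$ and
\begin{equation}\label{eq.G1}
  G_1=\big(2n+2+\tfrac12p'-p\big)\,r_n\,t^{2n}h_1+O(t^{2n+p'+1}).
\end{equation}
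Since $Q_n$ is monic, $\phi\sim t^{-2n-1}$. Thus
\[
  E_2=E_1-h_3'\phi-2h_3\phi'\sim(4n+2-\delta)\,t^{-2n-2}h_3,
\]
and~\eqref{eq.factor} gives
\begin{equation}\label{eq.G2}
  G_2\sim-\big(2n+1+p+p'-\tfrac52\delta\big)(4n+2-\delta)\,t^{-2n-3}h_2h_3 .
\end{equation}
The three linear factors in \eqref{eq.G1} and~\eqref{eq.G2} are positive
in all seven cases. In particular $G_2\ne0$. By~\eqref{eq.mono}, the
function $G_2-G_3=2G_2+G_1$ is single-valued near~$0$, so it lies in
$[2\delta-2n-3]$. Together with $G_1$ it spans~$\mathcal G$.

\smallskip\noindent\emph{The point $\frac4{27}$.}
Here $h_i\in[q]+[q']$. As $q\ge0$ and $\phi,R$ are analytic, we have
$E_i\in[0]+[q'-1]$. The four pairs
\[
  (q,0),\quad(q',q'-1),\quad(q,q'-1),\quad(q',0)
\]
contribute elements of $[q-1]$, $[2q'-2]$, $[q+q'-2]$, $[q'-1]$,
respectively. If $q=0$, then the third pair cancels, and
$G_i\in[-1]+[q'-1]$. Otherwise $(q,q')=(1,\frac32)$. Then the first pair
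cancels, and $G_i\in[1]+[\frac12]$. In both cases
$G_i\in[2q-1]+[q'-1]$.

\smallskip\noindent\emph{The point $\infty$.}
Here $h_i\in[\nu]+[2\nu]$. As $\phi,R\in[-1]$, we have
$E_i\in[-1]+[\nu-2]+[2\nu-2]$. There are six pairs.
\begin{itemize}
\item The pairs $(2\nu,2\nu-2)$ and $(\nu,-1)$ contribute to $[4\nu-3]$
and to its subspace $[\nu-2]$, respectively.
\item The pair $(\nu,\nu-2)$ contributes to $[2\nu-3]$. So does
$(2\nu,-1)$, because it cancels.
\item The pairs $(\nu,2\nu-2)$ and $(2\nu,\nu-2)$ contribute only integer
powers of~$t$.
\end{itemize}
By~\eqref{eq.mono}, a loop around $\infty$ permutes the $G_i$ cyclically.
So the part with integer powers is the same in all three of them, and it
vanishes by Lemma~\ref{lem.trace}. Hence $G_i\in[4\nu-3]+[2\nu-3]$.
\end{proof}

\subsection{The Quotient of Consecutive Pfaffians}\label{sec.quot}

By the second relation in~\eqref{eq.rel}, the entries of the type in
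Lemma~\ref{lem.type} sum to~$1$. Lemma~\ref{lem.Riemann} shows that
$\dim\mathcal G=2$, so $G_1\ne0$, and that
\begin{equation}\label{eq.hyp}
  G_1=K_n\,t^{2n+p'}\sigma^{q'-1}\,\hyp{N-\nu,\;N+\nu}{\gamma}{\frac{27}4t}
\end{equation}
with a constant $K_n\ne0$. Here
\[
  N=2n+2+p'+q'-3\nu,\qquad N'=N+2q-q',\qquad
  \gamma=4n+4+p'-2\delta=N+N'.
\]
In particular $r_n\ne0$ by~\eqref{eq.G1}.

We use two classical formulas \cite[Sections~2.1 and~2.3]{AAR}. If
$\theta=\gamma-\alpha-\beta$ is not an integer and $\gamma>1$, then
\begin{gather*}
  \hyp{\alpha,\beta}{\gamma}{1-\sigma}
  -\frac{\Gamma(\gamma)\Gamma(\theta)}{\Gamma(\gamma-\alpha)\Gamma(\gamma-\beta)}
   \,\hyp{\alpha,\beta}{1-\theta}{\sigma}\;\in\;\sigma^\theta\,\C\{\sigma\},\\
  \hyp{\alpha,\beta}{1-\theta}{\sigma}\sim
  \frac{\Gamma(1-\theta)\Gamma(\gamma-1)}{\Gamma(\alpha)\Gamma(\beta)}
  (1-\sigma)^{1-\gamma}\qquad(\sigma\to1^-).
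\end{gather*}
In~\eqref{eq.hyp} we have $\theta=2q-q'\in\frac12+\Z$ and
$\gamma\ge\frac72$. A loop around $\frac4{27}$ sends $G_1$ to $-G_2$.
Hence $\frac12(G_1+G_2)$ is the part of $G_1$ with half-integer powers
of~$\sigma$. The first formula identifies this part, and the second one
gives its behaviour as $t\to0^+$. Writing
$\Gamma(N\pm\nu)=\Gamma(N+\nu)\Gamma(N-\nu)$, we obtain
\[
  \frac{G_2}{G_1}\sim\frac{2\pi}{\sin\pi\theta}\,
  \frac{\Gamma(\gamma)\Gamma(\gamma-1)}{\Gamma(N\pm\nu)\Gamma(N'\pm\nu)}
  \Big(\frac{27}4t\Big)^{1-\gamma}.
\]
On the other hand, \eqref{eq.kappa}, \eqref{eq.G1}, and~\eqref{eq.G2} give
\[
  \frac{G_2}{G_1}\sim\frac{\kappa\Lambda}{r_n}\,t^{1-\gamma},\qquad
  \Lambda=\frac{(2n+1+p+p'-\frac52\delta)(4n+2-\delta)}{2n+2+\frac12p'-p}.
\]
In each row of~\eqref{eq.table} we have $\kappa\sin\pi\theta=|\kappa|$.
Comparing the two expressions yields
\begin{equation}\label{eq.rn}
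  r_n=|\kappa|\,\Lambda\,\Omega_\nu(N,N'),\qquad
  \Omega_\nu(N,N')=\frac1{2\pi}\Big(\frac{27}4\Big)^{N+N'-1}
  \frac{\Gamma(N\pm\nu)\,\Gamma(N'\pm\nu)}{\Gamma(N+N')\,\Gamma(N+N'-1)}.
\end{equation}

It remains to simplify this. If $\{N,N'\}=\{\frac{l+1}2,\frac{l+2}2\}$,
then the duplication formula gives
\[
  \Omega_\nu(N,N')=\Big(\frac{27}{16}\Big)^{l+1/2}
  \frac{\Gamma(l+1\pm2\nu)}{\Gamma(l+1\pm\frac12)}
  =\begin{cases}
    (3l+2)\,T_l&\text{if }\nu=\frac13,\\[1mm]
    \dfrac{(3l+1)(3l+4)}{3l-1}\,T_l&\text{if }\nu=\frac23.
  \end{cases}
\]
The last equality holds for $l=0$ by the reflection formula, and both
sides have the same quotient of consecutive terms. This covers all
cases but~D, where we use in addition
\[
  \Omega_{1/3}\big(2n+3,2n+\tfrac32\big)
  =\frac{3(6n+5)(6n+7)}{(8n+5)(8n+7)}\;\Omega_{1/3}\big(2n+2,2n+\tfrac32\big).
\]
The resulting values are as follows.
\[
\renewcommand{\arraystretch}{1.6}
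\begin{array}{c|cc|c|c}
 &N-2n&N'-2n&|\kappa|\Lambda&\Omega_\nu(N,N')\\\hline
\mathrm A&2&\frac32&\frac{8n+3}4&(12n+8)\,T_{4n+2}\\
\mathrm B&2&\frac32&\frac{2(2n+1)(4n+1)}{8n+7}
  &\frac{(12n+7)(12n+10)}{12n+5}\,T_{4n+2}\\
\mathrm C&3&\frac52&\frac{2(2n+1)(4n+5)}{8n+11}&(12n+14)\,T_{4n+4}\\
\mathrm D&3&\frac32&\frac{(2n+1)(4n+3)}{2(8n+9)}
  &\frac{3(6n+5)(6n+7)(12n+8)}{(8n+5)(8n+7)}\,T_{4n+2}\\
\mathrm A^*&2&\frac52&8n+5&(12n+11)\,T_{4n+3}\\
\mathrm B^*&2&\frac52&\frac{8(2n+1)(4n+3)}{8n+9}
  &\frac{(12n+10)(12n+13)}{12n+8}\,T_{4n+3}\\
\mathrm C^*&3&\frac72&\frac{8(2n+3)(4n+3)}{8n+13}&(12n+17)\,T_{4n+5}
\end{array}
\]
In each row the product of the last two entries is~$\rho_n$. Thus
$P_{n+1}=\rho_nP_n\ne0$, which completes the induction and the proof of
Theorem~\ref{thm.tern}.\qed

\section{Application of Theorem~\ref{thm.tern}}\label{sec.appl}

When $\nu=\frac23$, formula~\eqref{eq.hyp} also determines the constant
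term of~$Q_n$. This gives two more product formulas. We write
$(y)_m=y(y+1)\cdots(y+m-1)$.

\begin{corollary}
For all $n\ge0$ we have
\begin{align*}
  \Pf\big((j-i)b_{i+j}\big)_{1\le i,j\le2n}
  &=(2n+1)(4n+1)\Big(\frac{27}{16}\Big)^{2n}
    \frac{(5/3)_{4n}}{(5/2)_{4n}}\;P_n\big((b_{m+1})_{m\ge0}\big),\\
  \Pf\big((j-i)b^*_{i+j}\big)_{1\le i,j\le2n}
  &=\frac{(2n+1)(4n+3)}3\Big(\frac{27}{16}\Big)^{2n}
    \frac{(8/3)_{4n}}{(7/2)_{4n}}\;P_n\big((b^*_{m+1})_{m\ge0}\big),
\end{align*}
where the Pfaffians on the right are given by the cases $\mathrm B$ and
$\mathrm B^*$ of Theorem~\ref{thm.tern}.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop.basic}(ii) we have to compute $Q_n(0)$ in these
two cases. Continue $G_1$ through the upper half-plane and let
$t\to-\infty$. In the proof of Lemma~\ref{lem.type}, only the pair
$(2\nu,2\nu-2)$ contributes to the term $t^{-1/3}$ of~$G_1$. Since
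$\phi=Q_n(0)\,t^{-1}+O(t^{-2})$, the coefficient of this term is
$Q_n(0)$ times a constant that does not depend on~$n$.

The same coefficient can be computed from~\eqref{eq.hyp}, where now
$N=2n+2$. We use the formula \cite[Section~2.3]{AAR}
\[
  \hyp{\alpha,\beta}{\gamma}{y}\sim
  \frac{\Gamma(\gamma)\Gamma(\beta-\alpha)}{\Gamma(\beta)\Gamma(\gamma-\alpha)}
  (-y)^{-\alpha}\qquad(y\to-\infty,\ \alpha<\beta),
\]
and the value of $K_n$ given by \eqref{eq.G1} and~\eqref{eq.rn}. The
result is nonzero, and it shows that $Q_n(0)$ equals
\[
  \big(2n+1+p+p'-\tfrac52\delta\big)(4n+2-\delta)\Big(\frac{27}4\Big)^{2n}
  \frac{\Gamma(N-\frac23)\,\Gamma(N'-\frac23)}{\Gamma(N+N'-1)}
\]
up to a factor independent of~$n$. That factor is fixed by $Q_0=1$, and
the duplication formula gives the stated expressions.
\end{proof}

We close with the fifth sequence of Gessel and Xin, $e_m=3a_m+2b_m$. For
$\mu_m=e_{m+2}$ one can take $v=u-3u^2+\frac23$, and then
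$(q,q')=(1,\frac12)$. The argument of Section~\ref{sec.local} now only
gives a type with sum~$0$, so Lemma~\ref{lem.Riemann} does not apply.
Small cases suggest that the answer has a different shape: for
$\mu_m=e_m$, $e_{m+1}$, $e_{m+2}$, the Pfaffian $P_2(\mu)$ has the prime
factorizations $2\cdot577$, $2081$, and $3\cdot11^2\cdot37$,
respectively. We leave the evaluation of these Pfaffians as an open
problem.

\begin{thebibliography}{99}

\bibitem{AFNM}
M.~Adler, P.~J. Forrester, T.~Nagao, and P.~van Moerbeke.
Classical skew orthogonal polynomials and random matrices.
\emph{Journal of Statistical Physics}, 99:141--170, 2000.

\bibitem{AAR}
G.~E. Andrews, R.~Askey, and R.~Roy.
\emph{Special Functions}. Cambridge University Press, 1999.

\bibitem{CS}
S.~Chern and W.~Shi.
Hankel determinants of Catalan-like sequences.
arXiv:2608.27208, 2026.

\bibitem{Chud}
G.~V. Chudnovsky.
Pad\'e approximation and the Riemann monodromy problem.
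In \emph{Bifurcation Phenomena in Mathematical Physics and Related Topics}.
Reidel, 1980.

\bibitem{CK}
J.~Cigler and C.~Krattenthaler.
Some determinants of path generating functions.
\emph{Advances in Applied Mathematics}, 46:144--174, 2011.

\bibitem{GX}
I.~M. Gessel and G.~Xin.
The generating function of ternary trees and continued fractions.
\emph{Electronic Journal of Combinatorics}, 13:R53, 2006.
arXiv:math/0505217.

\bibitem{IK}
M.~Ishikawa and C.~Koutschan.
Zeilberger's holonomic ansatz for Pfaffians.
In \emph{Proceedings of ISSAC 2012}. ACM, 2012. arXiv:1201.5253.

\bibitem{ITZ}
M.~Ishikawa, H.~Tagawa, and J.~Zeng.
Pfaffian decomposition and a Pfaffian analogue of $q$-Catalan Hankel
determinants.
\emph{Journal of Combinatorial Theory, Series A}, 120:1263--1284, 2013.

\bibitem{IZ}
M.~Ishikawa and J.~Zeng.
Minor summation formulas for hyperpfaffians and Selberg integrals.
arXiv:2008.09776, 2020; revised October 2026.

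\bibitem{SLY}
B.-J. Shen, S.-H. Li, and G.-F. Yu.
Evaluations of certain Catalan-Hankel Pfaffians via classical skew
orthogonal polynomials.
\emph{Journal of Physics A}, 54, 2021.

\bibitem{Tamm}
U.~Tamm.
Some aspects of Hankel matrices in coding theory and combinatorics.
\emph{Electronic Journal of Combinatorics}, 8:A1, 2001.

\end{thebibliography}

\end{document}
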